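\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\M}{\mathrm{M}_n}
\newcommand{\GL}{\mathrm{GL}_n}
\newcommand{\trans}{\mathrm{t}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Tr}{Tr}

\title[Non-Generating Tuples in the Unitary Case]{Non-Generating Tuples for
Matrix Algebras with Unitary Involution: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a field and give $A=\M(K)\times\M(K)$ the involution
$(a,b)\mapsto(b^\trans,a^\trans)$. Cantor and First proved that, for $n>1$,
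the scheme $Z_r$ of $r$-tuples which do not generate $A$ has codimension
$(2r-1)(n-1)$, and they listed its irreducible components. Their proof goes
through the automorphism group of $A$ and the orbits, stabilizers and
generators of the maximal subalgebras.

We reprove both results, for all $n$ and $r$ and in every characteristic,
using only the density theorem, Schur's lemma and parameter counts.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, let $n,r\geq 1$, and let $A$ be a finite-dimensional
$K$-algebra, with or without an involution. Inside the affine space $A^r$ lies
a closed subscheme $Z_r$ whose points over a field extension $F/K$ are the
$r$-tuples that do not generate $A\otimes_KF$ \cite[\S2]{FRW}. First,
Reichstein and Williams showed that its size controls generation in families:
if $K$ is infinite and $Z_r$ has codimension greater than $d$, then $r$
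elements suffice to generate any form of $A$ over a finitely generated
commutative $K$-algebra of Krull dimension at most $d$ \cite[Thm.~6.1]{FRW}.

For $A=\M(K)$, whose forms are the Azumaya algebras of degree $n$, the
dimension of $Z_r$ is computed in \cite[Prop.~7.1]{FRW}. Nam, Tan and Williams
\cite{NTW} dealt with orthogonal and symplectic involutions in characteristic
not $2$. Unitary involutions correspond to
\begin{equation}\label{EQ:A}
A=\M(K)\times\M(K),\qquad (a,b)^*=(b^\trans,a^\trans),
\end{equation}
and this case was settled by Cantor and First.

\begin{thm}[{\cite[Thm.~1.1]{CF}}]\label{TH:dim}
For the unital algebra with involution \eqref{EQ:A},
\[
\dim Z_r=\begin{cases}
2rn^2-(2r-1)(n-1) & n>1,\\
r & n=1.
\end{cases}
\]
\end{thm}

They also found the irreducible components of $Z_r$ \cite[Thm.~7.1]{CF}; see
Theorem~\ref{TH:comps} below. This note gives short proofs of both theorems.
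No result of \cite{CF}, \cite{FRW} or \cite{NTW} is used in them.

\medskip

The proof in \cite{CF}, which is the only earlier one we know, applies a
general dimension formula for unions of orbits of subalgebras. To do so, it
classifies the maximal subalgebras of $A$, computes the automorphism group,
finds the orbits from the classification of bilinear forms, and determines the
stabilizers and their dimensions. It then shows, by explicit matrix identities,
that the relevant subalgebras can be generated by one element. The components
require a further argument in the Grassmannian of subspaces of $A$.

We bypass these steps, and accordingly do not recover those auxiliary results.
A point of $A^r$ is a list of $2r$ matrices, and it fails to generate for one
of two reasons. The first is that the matrices, half of them transposed, share
an invariant subspace, of dimension $k$ say. One matrix always has such a
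subspace, and each of the other $2r-1$ matrices must satisfy $k(n-k)$ linear
conditions to preserve it. This explains the number $(2r-1)(n-1)$, and it gives
the lower bound on $\dim Z_r$ without our having to generate any subalgebra.
The second reason is that the two halves of the list are conjugate by a
symmetric or skew-symmetric matrix. Such matrices range over a vector space,
and a crude count shows that this case does not increase the dimension. For the
components, we write down a point on each candidate that lies on no other.

Several ingredients have earlier sources. The two kinds of non-generating
tuples correspond to the two kinds of maximal subalgebras in
\cite[Prop.~5.1]{CF}, and the reason for the symmetry of the conjugating matrix
is essentially the one given there. The criterion for generating a product of
matrix algebras is classical; see \cite[\S2.1]{KP} for an explicit version.
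The incidence variety over the Grassmannian is used as in
\cite[Prop.~7.1]{FRW}, and tuples with few invariant subspaces serve to
separate components in \cite{NTW}. Our contribution is to show that these
ingredients and the direct counts above are enough.

\medskip

After fixing notation in Section~\ref{sec:conventions}, we describe the points
of $Z_r$ in Section~\ref{sec:non-generators} and deduce Theorem~\ref{TH:dim} in
Section~\ref{sec:dim}. Section~\ref{sec:comps}, which is not needed for
Theorem~\ref{TH:dim}, treats the irreducible components.

\section{Conventions}
\label{sec:conventions}

From now on, $A$ is as in \eqref{EQ:A}. Its subalgebras contain $1$ and are
closed under $*$. The dimension of $Z_r$ is that of
$Z_r\times_K\overline{K}$, so \emph{we assume that $K$ is algebraically
closed} and identify $Z_r$ with the Zariski closed set of non-generating tuples
in $A^r$. We write $\M$ and $\GL$ for $\M(K)$ and $\GL(K)$. Varieties may be
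reducible, and a bar over a set denotes Zariski closure.

We rely on two textbook results. The first combines the density theorem with
Schur's lemma \cite[\S3.2, \S2.3]{E}.

\begin{thm}\label{TH:density}
Let $E'$ and $E''$ be finite-dimensional simple modules over a unital
associative $K$-algebra $B$.
\begin{enumerate}[label=(\roman*)]
\item If $E'\not\cong E''$, then $B\to\End_K(E')\times\End_K(E'')$ is onto.
\item $\Hom_B(E',E'')$ has dimension at most $1$, and its nonzero elements are
isomorphisms.
\end{enumerate}
\end{thm}

The second is the fiber dimension theorem \cite[I.8]{M}. For a morphism of
varieties $f:S\to T$ with $S$ irreducible, it says that
$\dim S-\dim\overline{f(S)}$ is the least dimension of a nonempty fiber, and
that this value is attained over a dense open subset of $\overline{f(S)}$.
Applying this to each component of an arbitrary $S$, we see that if $T$ is
irreducible and all fibers have dimension at most $e$ (resp.\ are nonempty of
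dimension at least $e$), then $\dim S$ is at most (resp.\ at least)
$\dim T+e$.

\section{The Non-Generating Tuples}
\label{sec:non-generators}

We always write $x\in A^r$ as $x=((a_1,b_1),\dots,(a_r,b_r))$. The subalgebra
generated by $x$ is the ordinary unital algebra generated by the $2r$ elements
$(a_i,b_i)$ and $(a_i,b_i)^*$. Their first and second coordinates form the
lists
\[
x'=(a_1,\dots,a_r,b_1^\trans,\dots,b_r^\trans),\qquad
x''=(b_1,\dots,b_r,a_1^\trans,\dots,a_r^\trans).
\]
Note that $x\mapsto x'$ is a linear isomorphism $A^r\to\M^{2r}$. For $0<k<n$
and a sign $\veps=\pm1$, put
\begin{align*}
X_k&=\{x : \text{the entries of $x'$ stabilize a common $k$-dimensional
subspace of $K^n$}\},\\
P_\veps&=\{p\in\M : p^\trans=\veps p\},\\
Y_\veps&=\{x : \text{there is $p\in P_\veps\cap\GL$ with $b_i=pa_ip^{-1}$
for all $i$}\}.
\end{align*}
In subscripts we shorten $\pm1$ to $\pm$. Finally, for $x\in A^r$, let
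\[
H(x)=\{p\in\M : pa_i=b_ip\text{ and }p^\trans a_i=b_ip^\trans
\text{ for all }i\}.
\]
For $p\in P_\veps$ the two conditions coincide, so $x\in Y_\veps$ if and only
if $H(x)$ meets $P_\veps\cap\GL$.

\begin{prp}\label{PR:cover}
In this notation:
\begin{enumerate}[label=(\roman*)]
\item If $x$ lies in no $X_k$, then $\dim H(x)\leq1$.
\item $Z_r=X_1\cup\dots\cup X_{n-1}\cup Y_+\cup Y_-$.
\end{enumerate}
\end{prp}

\begin{proof}
Let $B$ be the subalgebra generated by $x$. The two projections $B\to\M$ make
$K^n$ into $B$-modules $E'$ and $E''$, on which the generators act by $x'$ and
$x''$. Up to order, the entries of $x''$ are the transposes of those of $x'$.
Hence $V\subseteq K^n$ is a submodule of $E'$ exactly when its orthogonal
$V^\perp$ for the standard bilinear form is a submodule of $E''$. Both modules
are therefore simple if and only if $x$ lies in no $X_k$. Also,
$\Hom_B(E',E'')=H(x)$, since $pb_i^\trans=a_i^\trans p$ is the transpose of
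$b_ip^\trans=p^\trans a_i$. Part (i) now follows from
Theorem~\ref{TH:density}(ii).

If $B=A$, then $E'$ and $E''$ are simple and not isomorphic, so $x$ lies in no
$X_k$ and no $Y_\veps$. Conversely, suppose that $B\neq A$ and that $x$ lies in
no $X_k$. By Theorem~\ref{TH:density}, $H(x)=Kp$ with $p$ invertible. The
definition of $H(x)$ shows that $p^\trans\in H(x)$, so $p^\trans=\lambda p$ for
some $\lambda\in K$. Transposing again gives $\lambda^2=1$, and so
$x\in Y_+\cup Y_-$.
\end{proof}

\section{The Dimension of \texorpdfstring{$Z_r$}{Zr}}
\label{sec:dim}

\begin{lem}\label{LM:X}
The set $X_k$ is closed, of codimension $(2r-1)k(n-k)$ in $A^r$.
\end{lem}

\begin{proof}
Put $m=k(n-k)$. The Grassmannian $\Gr(k,n)$ is projective of dimension $m$, and
the matrices stabilizing a given $V\in\Gr(k,n)$ form a vector space of
dimension $n^2-m$.

The pairs $(V,x)$ such that all entries of $x'$ stabilize $V$ form a closed
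subset of $\Gr(k,n)\times A^r$, whose fibers over $\Gr(k,n)$ have dimension
$2r(n^2-m)$. Its image in $A^r$ is $X_k$. Thus $X_k$ is closed and
\[
\dim X_k\leq m+2r(n^2-m)=2rn^2-(2r-1)m.
\]

On the other hand, every $a_1\in\M$ is triangularizable, so it stabilizes some
$V\in\Gr(k,n)$. The fiber over $a_1$ of the map $X_k\to\M$, $x\mapsto a_1$,
contains every choice of the other $2r-1$ entries of $x'$ stabilizing $V$.
Thus
\[
\dim X_k\geq n^2+(2r-1)(n^2-m)=2rn^2-(2r-1)m. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:dim}]
We use Proposition~\ref{PR:cover}(ii). If $n=1$, it says that $Z_r$ is defined
by $a_i=b_i$ for all $i$, so $\dim Z_r=r$.

Let $n>1$. By Lemma~\ref{LM:X}, the least codimension of an $X_k$ is
$(2r-1)(n-1)$. It remains to see that $\overline{Y_\veps}$ has at least this
codimension. The set $Y_\veps$ is the image of
\begin{equation}\label{EQ:param}
(P_\veps\cap\GL)\times\M^r\to A^r,\qquad
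(p,a_1,\dots,a_r)\mapsto\bigl((a_i,pa_ip^{-1})\bigr)_{i=1}^r,
\end{equation}
and $\dim P_\veps\leq n(n+1)/2$. Hence the codimension of $\overline{Y_\veps}$
is at least
\[
rn^2-\frac{n(n+1)}{2}=(r-1)n^2+\frac{n(n-1)}{2}.
\]
As $n^2\geq2(n-1)$ and $n/2\geq1$, this is at least
$(2r-2)(n-1)+(n-1)=(2r-1)(n-1)$.
\end{proof}

\section{The Irreducible Components of \texorpdfstring{$Z_r$}{Zr}}
\label{sec:comps}

Call the sign $+1$ \emph{admissible} in all cases, and call $-1$
\emph{admissible} if $n$ is even, $\Char K\neq2$ and $(n,r)\neq(2,1)$.

\begin{thm}[{\cite[Thm.~7.1]{CF}}]\label{TH:comps}
The irreducible components of $Z_r$ are $X_1,\dots,X_{n-1}$ and the sets
$\overline{Y_\veps}$ with $\veps$ admissible. These sets are pairwise distinct.
\end{thm}

The statement in \cite{CF} uses sets $Y$ and $Y'$, defined like $Y_\veps$ but
with $p$ symmetric and non-alternating, resp.\ alternating. The non-alternating
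matrices form a dense open subset of $P_+$, so $\overline{Y}=\overline{Y_+}$;
and $Y'=Y_-$ when $\Char K\neq2$. The sets $X_k$ are the same. The two
statements therefore agree.

The first lemma discards $Y_-$ when necessary, and the next two separate the
remaining sets.

\begin{lem}\label{LM:redundant}
If $-1$ is not admissible, then $Y_-$ is contained in $Y_+$ or in $X_1$.
\end{lem}

\begin{proof}
If $\Char K=2$, then $Y_-=Y_+$. Let $\Char K\neq2$. For odd $n$, every element
of $P_-$ is singular, so $Y_-=\emptyset$. For $(n,r)=(2,1)$, the space $P_-$ is
spanned by $[\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}]$, so every
$x\in Y_-$ satisfies $b_1^\trans=\Tr(a_1)I-a_1$. An eigenvector of $a_1$ is
then an eigenvector of $b_1^\trans$, and $x\in X_1$.
\end{proof}

Fix a diagonal matrix $d\in\M$ with distinct diagonal entries. Its invariant
subspaces are the coordinate subspaces $K^S$, $S\subseteq\{1,\dots,n\}$.

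\begin{lem}\label{LM:point-X}
Each $X_k$ has a point outside $\overline{Y_+}$, $\overline{Y_-}$ and all $X_j$
with $j\neq k$.
\end{lem}

\begin{proof}
Choose $c\in\M$ with $\Tr c\neq\Tr d$ such that $c_{ij}=0$ precisely when
$i>k\geq j$. The only nonzero proper coordinate subspace stabilized by $c$ is
$K^{\{1,\dots,k\}}$. Hence $x=((d,c^\trans),(0,0),\dots,(0,0))$ lies in $X_k$
and in no other $X_j$. It violates the equation $\Tr a_1=\Tr b_1$, which holds
on $\overline{Y_+}\cup\overline{Y_-}$.
\end{proof}

\begin{lem}\label{LM:point-Y}
Let $\veps$ be admissible. Then $Y_\veps$ has a point $y$ lying in no $X_k$.
If $\Char K\neq2$, then moreover $y\notin\overline{Y_{-\veps}}$.
\end{lem}

\begin{proof}
The determinant does not vanish identically on $P_\veps$, and neither does any
matrix entry, except for the diagonal entries when $\veps=-1$. We may thus
choose an invertible $p\in P_\veps$ with no zero entries apart from these
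exceptions. Define $y\in Y_\veps$ by
\[
a_1=d,\qquad a_2=\dots=a_r=p,\qquad b_i=pa_ip^{-1}.
\]
Suppose that the entries of $y'$ stabilize a subspace $V$ of dimension $k$,
where $0<k<n$. Since $b_1^\trans=p^{-1}dp$, the matrix $d$ stabilizes both $V$
and $pV$. Thus $V=K^S$ and $pV=K^T$ with $|S|=|T|=k$, and $p_{ij}=0$ whenever
$i\notin T$ and $j\in S$. By the choice of $p$, such an $(n-k)\times k$ block
of zeros can only be a single diagonal entry. This forces $n=2$ and
$\veps=-1$, so $r\geq2$ by admissibility. But then $a_2=p$ stabilizes a
coordinate line in $K^2$, although its off-diagonal entries are nonzero. This
contradiction shows that $y$ lies in no $X_k$.

Now let $\Char K\neq2$, and let $W$ be the set of $x\in A^r$ with
$H(x)\cap P_{-\veps}\neq0$. It contains $Y_{-\veps}$. It is closed, being the
locus where the linear map $P_{-\veps}\to\M^r$, $q\mapsto(qa_i-b_iq)_i$, is not
injective. By Proposition~\ref{PR:cover}(i) we have $H(y)=Kp$, and
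$P_+\cap P_-=0$. Therefore $y\notin W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TH:comps}]
Let $L\subseteq\M$ be the space of matrices stabilizing $K^{\{1,\dots,k\}}$.
Under $x\mapsto x'$, the closed set $X_k$ is the image of $\GL\times L^{2r}$ by
simultaneous conjugation, so it is irreducible. For admissible $\veps$, the
source of \eqref{EQ:param} is a nonempty open subset of an affine space, so
$\overline{Y_\veps}$ is irreducible. Since $Z_r$ is closed,
Proposition~\ref{PR:cover}(ii) and Lemma~\ref{LM:redundant} show that it is the
union of the listed sets. By Lemmas~\ref{LM:point-X} and~\ref{LM:point-Y}, each
of them has a point lying on none of the others.
\end{proof}

\begin{remark}
The same points give the dimensions of the remaining components. Let $\veps$ be
admissible. The fiber of \eqref{EQ:param} over $x\in Y_\veps$ is isomorphic to
$H(x)\cap P_\veps\cap\GL$. It has dimension at least $1$, and exactly $1$ at
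the point $y$ of Lemma~\ref{LM:point-Y}. Hence
\[
\dim\overline{Y_\veps}=rn^2+\frac{n(n+\veps)}{2}-1.
\]
For $\veps=+1$ and $\Char K=2$, this value appears in \cite[Lem.~7.2(ii)]{CF}
only as an upper bound.
\end{remark}

\end{document}
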